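\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{{\bf d}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\s}{\sigma}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A Short Proof of Flatness for\\ Quantized Multiplicative Quiver Varieties}
\author{Claude}
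\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To a quiver $Q$ and a dimension vector $\dd$, Jordan attached an algebra $\cD_q$ of $q$-difference operators and a quantum Hamiltonian reduction $A^\xi_\dd(Q)$. His main results are that $\cD_q$ has a PBW basis and that, under Crawley-Boevey's condition on $\dd$, the algebra $A^\xi_\dd(Q)$ is a flat formal deformation of the additive and multiplicative quiver varieties. We give short proofs of both results, for arbitrary quivers. The PBW theorem follows from a change of variables. The properties of the moment map follow from one commutation relation. The reduction is flat because the classical relations and the classical invariants have explicit lifts.
\end{abstract}

\section{Introduction}
Let $Q=(V,E)$ be a finite quiver with dimension vector $\dd$. The group $\GG=\prod_v GL_{d_v}$ acts on the space $\Mat_\dd(Q)$ of representations, and there are three familiar reductions for this action. The cotangent bundle gives Lusztig's quiver variety $\mathcal{M}^\lambda_\dd$. The algebra of differential operators gives its quantization. The group-valued moment map gives the multiplicative quiver variety $\widetilde{\mathcal{M}}^\xi_\dd$ of Crawley-Boevey and Shaw. Jordan \cite{J} constructed an algebra $A^\xi_\dd(Q)$ lying over all three. If we factor $q-q^{-1}=ut$, the picture is as follows:
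$$\xymatrix@C=10pt@R=32pt{
& A^\xi_\dd(Q)\ar@{~>}[dl]_{u\to0,\ t=1}\ar@{~>}[d]|{u,t\to 0}\ar@{~>}[dr]^{t\to0,\ u=1} &\\
\text{quantized }\mathcal{M}^\lambda_\dd & \cO(\mathcal{M}^\lambda_\dd) & \cO(\widetilde{\mathcal{M}}^\xi_\dd)}$$

This picture rests on two theorems of \cite{J}: the algebra $\cD_q$ before reduction is flat \cite[\S5]{J}, and the reduction is formally flat whenever the classical moment map is flat \cite[\S9.2]{J}. Our purpose is to prove both by elementary matrix calculus. The algebras and the formulas for the moment map are Jordan's. None of the results of \cite{J} is used.

\subsection{Outline of results}
In Section \ref{sec:pbw} we prove Theorem \ref{thm:pbw}, which says that the standard monomials form a basis of $\cD_q$ for all values of $q$ and $t$. The proof in \cite{J} follows Giaquinto and Zhang \cite{GZ}. It combines the PBW theorems for quantum matrices and for the reflection equation algebra with a computation in three tensor factors. Closely related algebras are treated in \cite{LSS} by criteria for PBW deformations. We instead map each edge algebra to a braided tensor product of quantum matrix algebras, where linear independence is evident. No overlaps have to be resolved. For an ordinary edge the map is $D\mapsto B-cA^{-1}$, which removes the constant term from the Weyl relation. This is a quantum form of a substitution used by Chalykh and Fairon \cite{CF}, and is akin to the definition of quantum derivatives in \cite{GPS}. For a loop we use the well-known fact that a product of two quantum matrices solves the reflection equation \cite{KuS,Ma}.

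In Section \ref{sec:moment} we treat the moment matrix $M$. We check one property only: if $\s$ is the braiding, then $\s M\s$ commutes with every generating matrix. This is the matrix form of the moment map condition of \cite{Lu,VV}; see \cite{Sa} for a categorical account. Since $M$ is built from the generating matrices, the reflection equation for $M$ follows at once. This replaces the direct verification of that equation in \cite{J}, as well as the braided Fourier transform used there for loops.

In Section \ref{sec:construction} we define $A^\xi_\dd(Q)$ over $\CC[[\hbar]]$ and state the main result, Theorem \ref{thm:main}. It covers all three arrows above. The normalizations printed in \cite{J} need a correction, explained in Remark \ref{rem:norm}.

Section \ref{sec:degeneration} contains the proof. We use the classical criterion that a quotient is flat when the relations among its equations lift \cite{Ar}. Here the relations are the Koszul relations, which lift by the reflection equation, and one further relation, which lifts by the quantum determinant. The invariants are traces, and lift to quantum traces, as in \cite{DL}. Thus we need neither the Kassel--Turaev biquantization, nor flatness over a quantum group, nor rigidity of quantum group modules. For ordinary differential operators, the corresponding theorem is due to Holland \cite{Ho}.

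\subsection{Future directions}
Like the original, our theorem on the reduction is formal in $q$. Flatness of the reduction over $\CC[q^{\pm1}]$ is recorded as open in \cite{GJS}, and we do not settle it. Nor do we revisit the applications to double affine Hecke algebras, for which see \cite{W}.

\section{Preliminaries}
\subsection{Quiver varieties}
We order $E$, write $\alpha,\beta$ for the tail and head of an edge, and discard the vertices with $d_v=0$. We put
$$r=\sum_v d_v^2,\qquad p(\dd)=1-r+\sum_e d_\alpha d_\beta,\qquad \xi^\dd=\prod_v\xi_v^{d_v}.$$
A point of $T^*\Mat_\dd(Q)$ consists of a $d_\alpha\times d_\beta$ matrix $a_e$ and a $d_\beta\times d_\alpha$ matrix $\partial_e$ for each edge, viewed as endomorphisms of $\bigoplus_v\CC^{d_v}$. The additive moment map is $\mu=\sum_e(\partial_ea_e-a_e\partial_e)$.

The multiplicative moment map $\widetilde\mu$ is an ordered product over $E$. A non-loop contributes $(1+\partial a)(1+a\partial)^{-1}$. A loop contributes $DA^{-1}D^{-1}A$ at its vertex, where $A=1+a$ and $D=1-\partial$. So $\widetilde\mu$ is defined away from the zeros of the invariant
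$$\delta_0=\prod_{\text{non-loops}}\det(1+\partial a)\prod_{\text{loops}}\det A\,\det D.$$
The varieties $\mathcal{M}^\lambda_\dd$ and $\widetilde{\mathcal{M}}^\xi_\dd$ are the affine quotients by $\GG$ of the schemes $\mu^{-1}(\lambda)$ and $\widetilde\mu^{-1}(\xi)$, for $\lambda\in\CC^V$ and $\xi\in(\CC^\times)^V$. The factor for a loop equals $(1+yx)(1+xy)^{-1}$ with $x=A^{-1}$, $y=D-A$. Hence $\widetilde\mu^{-1}(\xi)$ is the representation space of \cite{CBS} if there are no loops, and an open subset of it in general.

Crawley-Boevey's condition, which is equivalent to flatness of $\mu$, reads:
\begin{equation}\label{CB}
p(\dd)\geq\textstyle\sum_i p(\dd_i)\quad\text{whenever $\dd=\sum_i\dd_i$ with the $\dd_i$ positive roots.}
\end{equation}

\begin{theorem}[\cite{CB,CBS}]\label{thm:codim}
If \eqref{CB} holds, then $\mu^{-1}(0)$ and each $\widetilde\mu^{-1}(\xi)$ have dimension at most $r-1+2p(\dd)$, that is, codimension at least $r-1$.
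\end{theorem}
For $\mu$ this is \cite[Theorem 1.1]{CB}. For $\widetilde\mu$, the dimension vector of a simple representation is a positive root \cite[Theorem 1.8]{CBS}. The representations whose distinct composition factors have dimension vectors $\dd_i$ form a set of dimension at most $r-1+p(\dd)+\sum_ip(\dd_i)$ \cite[\S7]{CBS}. Since $p\geq0$ on roots, \eqref{CB} gives the bound.

\begin{theorem}[\cite{LBP}]\label{thm:traces}
The ring $\cO(T^*\Mat_\dd(Q))^\GG$ is generated by the traces of closed paths in the matrices $a_e,\partial_e$.
\end{theorem}

\subsection{The braiding}
Let $K$ be a commutative $\CC$-algebra, $q\in K^\times$ and $z=q-q^{-1}$. Put $W_v=K^{d_v}$ and $W=\bigoplus_vW_v$. For $v\neq w$, the braiding $\s$ acts on $W_v\ot W_w$ as the flip $P$. On $W_v\ot W_v$ it is
$$\s(e_i\ot e_j)=q^{\delta_{ij}}e_j\ot e_i+z\,\theta(i-j)\,e_i\ot e_j,$$
where $\theta(k)$ is $1$ for $k>0$ and $0$ otherwise. It satisfies the braid relation, and on $W_v\ot W_v$ the Hecke relation $\s-\s^{-1}=z$.

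A matrix $X\colon W_w\to W_v$ with entries in an algebra is extended by zero to $W$. \emph{In a formula containing $\s$ or $P$, the matrix $X$ acts on the first tensor factor.} We have $(XPY)^{ij}_{mn}=x^i_ny^j_m$. When the middle $\s$ acts on $W_v\ot W_v$,
\begin{equation}\label{entries}
\begin{aligned}
(X\s Y)^{ij}_{mn}&=q^{\delta_{jn}}x^i_ny^j_m+z\delta_{jn}\textstyle\sum_{k>j}x^i_ky^k_m,\\
(X\s^{-1}Y)^{ij}_{mn}&=q^{-\delta_{jn}}x^i_ny^j_m-z\delta_{jn}\textstyle\sum_{k<j}x^i_ky^k_m.
\end{aligned}
\end{equation}
These substitutions are triangular, so the entries of $X\s^{\pm1}Y$ span all the products $xy$.

\subsection{Reminders on quantum groups}
Let $U=\bigotimes_vU_q(\mathfrak{gl}_{d_v})$. Let $\cC$ be the braided category of comodules over the dual quantum group, whose generating matrix is $T=\bigoplus_vT_v$. A matrix with entries in an algebra in $\cC$ is \emph{equivariant} if the coaction sends it to $T^{-1}XT$. Sums, products and inverses of equivariant matrices are equivariant.

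A braided tensor product of algebras in $\cC$ is their tensor product as a module, and its factors commute by the braiding. For equivariant matrices this means:
\begin{equation}\label{braided}
X\text{ commutes with }\s Y\s^{-1},\quad\text{if $X$ lies in a later factor than $Y$.}
\end{equation}
We use three textbook facts \cite{FRT,KS,Ma,Is}. Write $n=d_v$.
\begin{enumerate}
\item[(a)] Let $X\colon W_w\to W_v$ be square, with $v\neq w$. The algebra $\cO(X)$ defined by $\s XPX=XPX\s$ is the algebra of quantum matrices, with the columns reversed. It is free over $\CC[q^{\pm1}]$, and is a polynomial ring at $q=1$. Over $\CC(q)$ it embeds in its localization at the quantum determinant, an algebra in $\cC$ over which $X$ is invertible.
\item[(b)] For $X\colon W_v\to W_v$ put $\tr_qX=\sum_iq^{n+1-2i}x^i_i$. If $X$ is equivariant, $\tr_qX$ is invariant. Writing $\tr_2$ for $\tr_q$ in the second tensor factor, we have $\tr_2(\s^{\pm1})=q^{\pm n}$ and $\tr_2(\s^{\pm1}X\s^{\mp1})=\tr_qX$.
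\item[(c)] Let $\s_i$ be $\s$ in the factors $i,i+1$, and let $1+q^2$ be invertible. The solutions in $W_v^{\ot n}$ of $\s_ix=-q^{-1}x$ for all $i$ are the multiples of $\omega_v=\sum_{\pi\in S_n}(-q)^{-\operatorname{inv}\pi}e_{\pi(1)}\ot\cdots\ot e_{\pi(n)}$. For $x\in W_v$,
$$\s_n\cdots\s_1(x\ot\omega_v)=q\,\omega_v\ot x,\qquad \s_1\cdots\s_n(\omega_v\ot x)=q\,x\ot\omega_v.$$
\end{enumerate}

\section{Flatness of the algebra $\cD_q$}\label{sec:pbw}
\begin{definition}[\cite{J}]
Let $t\in K$. The edge algebra $\cD_q(e)$ is generated by the entries $a^i_j$, $\partial^i_j$ of equivariant matrices $A\colon W_\beta\to W_\alpha$ and $D\colon W_\alpha\to W_\beta$, subject to
\begin{align}
\s X\s X&=X\s X\s &&\text{for $X=A,D$,}\label{same}\\
PD\s^{-1}AP&=A\s D+t &&\text{on $W_\alpha\ot W_\beta$, if $\alpha\neq\beta$,}\label{weyl}\\
\s D\s A\s&=A\s D &&\text{if $\alpha=\beta$.}\label{loop}
\end{align}
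The algebra $\cD_q$ is the braided tensor product of the $\cD_q(e)$, in the order of $E$.
\end{definition}
Substituting $\s=RP$ gives the presentation of \cite[\S4]{J}. The twelve relations listed there for distinct edges are the blocks of \eqref{braided}. For a non-loop, \eqref{same} reads $\s XPX=XPX\s$.

Order the $a(e)^i_j$ lexicographically by $(e,i,j)$, and likewise the $\partial(e)^i_j$. A \emph{standard monomial} $a_I\partial_J$ is an ordered monomial in the former times an ordered monomial in the latter.

\begin{theorem}\label{thm:pbw}
For all $K$, $q$ and $t$, the standard monomials form a $K$-basis of $\cD_q$.
\end{theorem}

By base change we may take $K=\CC[q^{\pm1},t]$. It is enough to treat one edge. Indeed, $\cD_q$ is then the tensor product of the subobjects spanned by the $a(e)_I$ and by the $\partial(e)_J$. Exchanging two adjacent factors from different edges only composes the multiplication map with a braiding, which is invertible.

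\begin{lemma}
The standard monomials span $\cD_q(e)$.
\end{lemma}
\begin{proof}
By \eqref{entries}, relation \eqref{weyl} or \eqref{loop} writes each product $\partial a$ in terms of products $a\partial$ and $1$. It remains to order words in the $a$'s; the $\partial$'s are treated identically. Put $S=A\s A$. Then $S^{ij}_{mn}$ is a unit times $a^i_na^j_m$, plus products with a larger sum of indices. The relation $\s S=S\s$ gives
$$S^{ji}_{mn}=q^{\delta_{mn}}S^{ij}_{nm}+z\theta(m-n)S^{ij}_{mn}\quad(i<j),\qquad qS^{ii}_{mn}=S^{ii}_{nm}\quad(m<n).$$
So an unordered product is a combination of lexicographically smaller products with the same index sum, and of products with a larger index sum. On words of a given length this rewriting terminates.
\end{proof}

For independence, note that elements of a free $\CC[q^{\pm1}]$-module are independent if they are so at $q=1$. In particular, ordered monomials are independent in $\cO(X)$.

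\subsection{Linear independence when $e$ is not a loop}
We may assume that $d_\alpha=d_\beta$. In general, take the algebra with both dimensions equal to a large $n$. By \eqref{entries}, its generators with $\alpha$-index among the first $d_\alpha$ and $\beta$-index among the last $d_\beta$ satisfy the relations of $\cD_q(e)$. The resulting homomorphism sends distinct standard monomials to distinct standard monomials.

We work over $\CC(q,t)$. Let $B\colon W_\alpha\to W_\beta$, and let $H$ be the braided tensor product of $\cO(B)$ and $\cO(A)[\det_q^{-1}]$, in this order. By \eqref{braided}, $PB\s^{-1}AP=A\s B$. We claim that $A$ and
$$D=B-cA^{-1},\qquad c=t/z,$$
satisfy the relations of $\cD_q(e)$.

From $\s APA=APA\s$ we get $PA^{-1}\s AP=A\s A^{-1}$. By the Hecke relation, $PA^{-1}\s^{-1}AP=A\s A^{-1}-z$, and \eqref{weyl} follows. Next put $Z=BPA^{-1}$. The relation between $A$ and $B$ gives $A^{-1}PB=\s Z\s$, so
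$$DPD=BPB-c\,(Z+\s Z\s)+c^2(APA)^{-1}.$$
All three terms commute with $\s$. For the middle one, both products equal $\s Z+Z\s+z\s Z\s$. This proves \eqref{same} for $D$.

The image of $a_I\partial_J$ in $H$ is $a_Ib_J$ plus terms of lower degree in $B$. Since the $a_Ib_J$ are independent, so are the $a_I\partial_J$.

\subsection{Linear independence when $e$ is a loop}
Here $t$ does not occur, and we work over $\CC[q^{\pm1}]$. Let $e$ be based at $v$. Adjoin vertices $w,w'$ of dimension $d_v$, and matrices
$$X\colon W_v\to W_w,\quad Y\colon W_w\to W_v,\quad X'\colon W_v\to W_{w'},\quad Y'\colon W_{w'}\to W_v.$$
Let $H$ be the braided tensor product of $\cO(Y'),\cO(Y),\cO(X'),\cO(X)$, in this order. We claim that $A=YX$ and $D=Y'X'$ satisfy the relations of $\cD_q(e)$.

By \eqref{braided}, $X\s Y=PY\s^{-1}XP$. So $A\s A=(YPY)\s^{-1}(XPX)$, which commutes with $\s$. The same holds for $D$. The remaining instances of \eqref{braided} are
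\begin{gather*}
X\s Y'=PY'PXP,\qquad X'\s Y=PYPX'P,\\
YPY'=\s Y'PYP,\qquad XPX'=PX'PX\s,
\end{gather*}
and they give
$$A\s D=(YPY')P(XPX')=\s Y'(PYPX'P)X\s=\s D\s A\s.$$
Now $H$ is free, and at $q=1$ the entries of $YX$ and $Y'X'$ are algebraically independent commuting polynomials. So the standard monomials are independent. This completes the proof of Theorem \ref{thm:pbw}.\qed

\section{The quantum moment map}\label{sec:moment}
In this section we suppose that $z=ut$ with $u\in K$. We work in any algebra over $\cD_q$ in which the inverses written below exist.

\begin{definition}[\cite{J}]
For a non-loop $e$, put $g=1+uDA$ on $W_\beta$ and $h=1+uAD$ on $W_\alpha$. Let $M_e$ be $g$ on $W_\beta$ and $h^{-1}$ on $W_\alpha$. For a loop, let $M_e=DA^{-1}D^{-1}A$ at its vertex. In both cases $M_e$ is the identity at all other vertices. The \emph{moment matrix} $M$ is the product of the $M_e$ in increasing order.
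\end{definition}

\begin{proposition}\label{prop:moment}
The matrix $\s M\s$ commutes with every $A_e$ and $D_e$.
\end{proposition}
\begin{proof}
We first show that $\s M_e\s$ commutes with $A=A_e$ and $D=D_e$. This is trivial on the blocks whose second tensor factor is not at an endpoint of $e$.

\emph{The edge $e$ is not a loop.} There are four blocks to check:
$$A\s g\s=PgPA,\quad D\s^{-1}h\s^{-1}=PhPD,\quad \s g\s D=DPgP,\quad \s^{-1}h\s^{-1}A=APhP.$$
Using \eqref{weyl}, and then \eqref{same} and the Hecke relation, we find
\begin{align*}
A\s g\s&=A\s^2+u(PD\s^{-1}AP-t)A\s=A+uPDAPA,\\
D\s^{-1}h\s^{-1}&=D\s^{-2}+u(PA\s DP+t)D\s^{-1}=D+uPADPD.
\end{align*}
These are the first two identities. Reading words backwards and exchanging $A$ with $D$ preserves the relations, fixes $g$ and $h$, and gives the other two.

\emph{The edge $e$ is a loop.} Write $X_{\epsilon\eta}=\s^{\epsilon}X\s^{\eta}$ for signs $\epsilon,\eta$. By \eqref{same} and \eqref{loop}, conjugation by $A$ and by $D$ acts as follows:
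\begin{align*}
A\colon&\quad A_{++}\mapsto A_{++},\quad A_{+-}\mapsto A_{-+},\quad D_{+-}\mapsto D_{++},\\
D\colon&\quad D_{++}\mapsto D_{++},\quad D_{+-}\mapsto D_{-+},\quad A_{++}\mapsto A_{-+}.
\end{align*}
Therefore they send, respectively,
\begin{align*}
D_{+-}(A_{+-})^{-1}(D_{+-})^{-1}A_{++}&\mapsto D_{++}(A_{-+})^{-1}(D_{++})^{-1}A_{++},\\
D_{++}(A_{++})^{-1}(D_{+-})^{-1}A_{++}&\mapsto D_{++}(A_{-+})^{-1}(D_{-+})^{-1}A_{-+}.
\end{align*}
In each of these four words the inner $\s$'s cancel, leaving $\s M_e\s$.

\emph{The whole quiver.} Write $M=M'M_eM''$, where $M'$ and $M''$ collect the earlier and the later edges. Then
$$\s M\s=(\s M'\s^{-1})(\s M_e\s)(\s^{-1}M''\s).$$
By \eqref{braided}, the two outer factors commute with $A_e$ and $D_e$.
\end{proof}

\begin{corollary}\label{cor:moment}
We have $\s M\s M=M\s M\s$. If $X$ is a closed path in the $A_e,D_e$, then $\tr_qX$ commutes with the entries of $M$.
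\end{corollary}
\begin{proof}
The matrices commuting with $\s M\s$ include the projections onto the $W_v$, and are closed under sums, products and inverses. So they include $M$ and $X$. For $X$ this says $(\s^{-1}X\s)M=M(\s X\s^{-1})$. Now apply $\tr_2$ and (b).
\end{proof}
Thus $M$ defines a homomorphism from the reflection equation algebra. It is the moment map $\mu_q^\#$ of \cite{J}.

\section{The quantized multiplicative quiver variety}\label{sec:construction}
From now on $K=\CC[[\hbar]]$, and a bar denotes reduction modulo $\hbar$. Fix nonzero $u,t\in K$ with $ut\in\hbar K$, and define $q\in1+\hbar K$ by $q-q^{-1}=ut$. Then $\s\equiv P$ modulo $ut$. There are two cases:
\begin{itemize}
\item the \emph{additive case}, in which $u\in\hbar K$;
\item the \emph{multiplicative case}, in which $u=1$. Any unit $u$ reduces to this by rescaling $D_e$ for the non-loops.
\end{itemize}
If $Q$ has loops, we also fix $s$ with $s^2=u$, replacing $\hbar$ by its square root if necessary. In the multiplicative case we take $s=1$.

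\subsection{The formal algebra}
For a non-loop put $a=A$ and $\partial=D$. For a loop write $A=1+sa$ and $D=1-s\partial$. This leaves \eqref{braided} unchanged, and turns the relations for a loop into
\begin{equation}\label{shifted}
\begin{gathered}
\s a\s a-a\s a\s=st(a\s-\s a),\qquad \s\partial\s\partial-\partial\s\partial\s=st(\s\partial-\partial\s),\\
\s\partial\s a\s-a\s\partial=t\s^2+st\,\s(a-\partial)\s.
\end{gathered}
\end{equation}
Let $\cD^+\subset\cD_q[\hbar^{-1}]$ be the $K$-subalgebra generated by the entries of all the $a_e,\partial_e$. The standard monomials in these generators form a basis of $\cD^+$. They are independent by Theorem \ref{thm:pbw}. They span by the same theorem and induction on degree, since the quadratic parts of the relations are the relations of $\cD_q$ at $t=0$.

The relations show that commutators in $\cD^+$ are divisible by $t$. Modulo $\hbar$,
\begin{equation}\label{bracket}
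t^{-1}[\partial(e)^j_m,a(e)^i_n]=\delta^i_m\delta^j_n+\cdots,\qquad t^{-1}[x,y]=0+\cdots
\end{equation}
for all other pairs $x,y$ of generators. The dots are polynomials without constant term, and vanish in the additive case. So $\cD^+/\hbar\cD^+$ is the Weyl algebra if $\bar t\neq0$. If $\bar t=0$ it is $\cO(T^*\Mat_\dd(Q))$, with Poisson bracket \eqref{bracket}.

In the additive case, let $\cD$ be the $\hbar$-adic completion of $\cD^+$. In the multiplicative case, use Theorem \ref{thm:traces} to choose a polynomial $\delta$ in quantum traces with $\bar\delta=\delta_0$, and put $\cD=\varprojlim(\cD^+/\hbar^k)[\delta^{-1}]$. The powers of $\delta$ form an Ore set modulo $\hbar^k$, because $[\delta,-]$ is nilpotent there. Any two lifts of $\delta_0$ give the same algebra, so $\cD$ is the completion of Jordan's $\cD_q^\circ$.

In both cases $\cD$ is topologically free, and $U$ acts on it, deforming the action of $\operatorname{Lie}\GG$ on $\cD_0=\cD/\hbar\cD$. The inverses needed in Section \ref{sec:moment} exist, because they exist modulo $\hbar$.

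\subsection{The reduction}
Choose $\xi\in(K^\times)^V$, viewed as a block scalar matrix. In the additive case we require $\xi=1+u\lambda$ with $\lambda\in K^V$. Put
$$F=(M-\xi)/u.$$
In the multiplicative case $\bar F=\widetilde\mu-\bar\xi$. In the additive case $M_e=1+u(\partial a-a\partial+O(\hbar))$; for a loop this follows from $M_e-1=DA^{-1}D^{-1}(AD-DA)D^{-1}$. So $F$ has entries in $\cD$, and $\bar F=\mu-\bar\lambda$.

\begin{definition}
Let $f_1,\dots,f_r$ be the entries of the diagonal blocks of $F$. Put $\cI=\sum_i\cD f_i$ and $N=\cD/\cI$. Since $F$ is equivariant, $U$ acts on $N$, and we set $A^\xi_\dd(Q)=N^U$.
\end{definition}

\begin{theorem}\label{thm:main}
Suppose that $\dd$ satisfies \eqref{CB}, and that
\begin{equation}\label{level}
\xi^\dd=q^{2\sum_ed_\alpha d_\beta}.
\end{equation}
Then $A^\xi_\dd(Q)$, with the product induced from $\cD$, is a topologically free $\CC[[\hbar]]$-algebra, and
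$$A^\xi_\dd(Q)/\hbar A^\xi_\dd(Q)\cong\Big(\cD_0\Big/\sum_i\cD_0\bar f_i\Big)^{\GG}.$$
Thus $A^\xi_\dd(Q)$ is a flat formal deformation of:
\begin{enumerate}
\item $\cO(\mathcal{M}^{\bar\lambda}_\dd)$, in the additive case with $\bar t=0$;
\item the quantized quiver variety, in the additive case with $\bar t\neq0$;
\item $\cO(\widetilde{\mathcal{M}}^{\bar\xi}_\dd)$, in the multiplicative case.
\end{enumerate}
In cases 1 and 3 it quantizes the reduction of the Poisson bracket \eqref{bracket}.
\end{theorem}

Condition \eqref{level} does not restrict the classical limit. Suppose that the usual constraint holds: $\bar\lambda\cdot\dd=\bar t\sum_ed_\alpha d_\beta$ in the additive case, or $\bar\xi^\dd=1$ in the multiplicative case. Then the ratio of the two sides of \eqref{level} lies in $1+u\hbar K$, and we can correct one $\xi_v$ by a root of it.

\begin{remark}\label{rem:norm}
In \cite[\S9.2]{J} the parameters are $q=e^\hbar$, $t=\hbar$, $\xi=e^{\hbar^2\lambda}$, and the coefficient of $DA$ in the moment map is printed as $tz$. This has to be adjusted, as a single edge with $\dd=(1,1)$ shows. There $\partial a=q^2a\partial+qt$. The moment condition $ga=q^2ag$ forces $u=z/t$. Then $g=q^2h$, so $\cI$ contains $\xi_\alpha\xi_\beta-q^2$, and $N$ is torsion unless \eqref{level} holds. With the correct coefficient, $q=e^\hbar$ and $t=\hbar$ is case 3. The scaling $t=\hbar$, $\xi=e^{\hbar^2\lambda}+O(\hbar^3)$ is case 1, with $u=\hbar^2$. Dividing $M-\xi$ by $u$ corresponds to taking the coefficient of $\hbar^2$ in \cite{J}.
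\end{remark}

\section{Flatness of $A^\xi_\dd(Q)$}\label{sec:degeneration}
\subsection{The determinant relation}
The $r$ classical moment equations cut out a set of codimension only $r-1$, because $\tr\mu=0$ and $\det\widetilde\mu=1$. We first quantize this dependence.

Put $\ell=\sum_vd_v$ and $\omega=\bigotimes_v\omega_v\in W^{\ot\ell}$. For a block diagonal matrix $X$, put
$$X^{(1)}=X,\qquad X^{(k+1)}=\s_kX^{(k)}\s_k,\qquad \Pi(X)=X^{(1)}\cdots X^{(\ell)}.$$
Let $\Delta(X)$ be the coefficient in $\Pi(X)\omega$ of $\bigotimes_v(e_1\ot\cdots\ot e_{d_v})$. It is a noncommutative polynomial over $K$ in the entries of $X$. Modulo $\hbar$ it is $\det X$ when these entries commute. For block scalars, $\Delta(\xi)=\xi^\dd\Delta(1)$.

\begin{proposition}\label{prop:det}
We have $\Delta(M)=q^{2\sum_ed_\alpha d_\beta}\Delta(1)$.
\end{proposition}
\begin{proof}
\emph{The element $\Delta(M)$ is central.} By Corollary \ref{cor:moment}, $M$ and the $\s_i$ satisfy the braid relations of type $B$. In that braid group $\Pi(M)$ is the full twist, so it commutes with $\s_1,\dots,\s_{\ell-1}$. It also preserves each $W_{v_1}\ot\cdots\ot W_{v_\ell}$. Hence $\Pi(M)\omega=\Delta(M)\omega$, by (c).

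Since $M^{(k+1)}$ commutes with $\s_1,\dots,\s_{k-1}$, induction on $\ell$ gives
$$M^{(2)}\cdots M^{(\ell+1)}=\s_1\cdots\s_\ell\;\Pi(M)\;\s_\ell\cdots\s_1.$$
By (c), the right side acts on $W\ot\omega$ as multiplication by $q^2\Delta(M)$. By Proposition \ref{prop:moment}, the left side commutes with every $A_e$ and $D_e$. So $\Delta(M)$ commutes with their entries.

\emph{The center of $\cD$ is $K$.} If $\bar t\neq0$, the reduction of a central element is central in the Weyl algebra. If $\bar t=0$, it is a Casimir for \eqref{bracket}, which is nondegenerate at the origin and hence on a dense open set. In both cases it is a constant. Subtract this constant, divide by $\hbar$, and repeat.

\emph{The value of the scalar.} The relations among the $\partial$'s have no constant terms, so the $a_I\partial_J$ with $J\neq\emptyset$ span a left ideal of $\cD^+$. The quotient is free on the $a_I$. Completing it, and localizing in the multiplicative case, we obtain a torsion-free $\cD$-module with a nonzero vector killed by all the $\partial$'s. Write $\equiv$ for equality on this vector.

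For a non-loop, $h\equiv1$, and \eqref{weyl} gives $D\s^{-1}A\equiv t$. Applying $\tr_2$ gives $q^{-d_\alpha}DA\equiv t(q^{d_\alpha}-q^{-d_\alpha})/z$, that is, $g\equiv q^{2d_\alpha}$. For a loop, $D\equiv1$, and \eqref{loop} gives $D^{-1}\s^{-1}A=\s A\s D^{-1}\s^{-1}\equiv\s A$. Applying $\tr_2$ gives $D^{-1}A\equiv q^{2d_\alpha}A$, so $M_e\equiv q^{2d_\alpha}$ at its vertex. Thus $M\equiv\zeta$, where $\zeta_v=\prod_{e:\,\beta=v}q^{2d_\alpha}$. Therefore $\Delta(M)=\Delta(\zeta)=\zeta^\dd\Delta(1)$.
\end{proof}

By \eqref{level}, $\Delta(\xi+uF)=\Delta(\xi)$. Expanding and dividing by $u$, we get
\begin{equation}\label{detrel}
\sum_i\gamma_if_i=0,\qquad \gamma_i\in\gamma_i^0+u\cI,\quad\gamma_i^0\in K.
\end{equation}
Here $\bar\gamma^0$ is the differential of $\det$ at $\bar\xi$. Number the $f_i$ so that $f_1$ is a diagonal entry. Then $\bar\gamma_1^0\neq0$.

\subsection{Lifting the relations}
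Substitute $M=\xi+uF$ in Corollary \ref{cor:moment}. Entries of $F$ at distinct vertices commute, and at a vertex $v$ we get $\s F\s F-F\s F\s=t\xi_v(F\s-\s F)$. Since $\s\equiv P$ modulo $ut$, this gives
\begin{equation}\label{koszul}
f_if_j-f_jf_i-\sum_kc_{ij}^kf_k=0,\qquad c^k_{ij}\in tK+ut\cD.
\end{equation}

\begin{proposition}\label{prop:lift}
Every relation $\sum_ib_i\bar f_i=0$ in $\cD_0$ is a left linear combination of the reductions of \eqref{detrel} and \eqref{koszul}. Consequently $N$ is topologically free.
\end{proposition}
\begin{proof}
We begin with a commutative statement. In the multiplicative case let $\phi_i=\bar f_i$. In the additive case let the $\phi_i$ be the entries of the classical map $\mu$, so that $\bar\gamma$ is the relation $\tr\mu=0$. We claim that $\bar\gamma$ and the Koszul relations generate all relations among the $\phi_i$.

This can be checked locally. Where some $\phi_i$ is a unit, the Koszul relations suffice. At a common zero, $\bar\gamma_1$ is a unit. Modulo $\bar\gamma$, any relation then involves only $\phi_2,\dots,\phi_r$, and these generate the same ideal as all the $\phi_i$. By Theorem \ref{thm:codim} they form a regular sequence, so all relations among them are Koszul. This proves the claim.

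In the multiplicative case $\bar c^k_{ij}=0$, so the claim is the first assertion. In the additive case, filter $\cD_0$ by degree. The $\bar c^k_{ij}$ and $\bar\gamma_i$ are constants, and $\phi_i$ is the quadratic part of $\bar f_i$. The top degree part of $(b_i)$ is a homogeneous relation among the $\phi_i$. By the claim, we can cancel it with a combination of the reductions of \eqref{detrel} and \eqref{koszul}, and we conclude by induction on the degree.

Now suppose that $\sum x_if_i\in\hbar\cD$. Subtracting a lift of the relation $(\bar x_i)$, we may assume that every $x_i$ is divisible by $\hbar$. Hence $\cI\cap\hbar\cD=\hbar\cI$, and $N$ is torsion-free. Also $\cI\cap\hbar^k\cD=\hbar^k\cI$ for all $k$. Since $\cI$ is finitely generated and $\cD$ is complete, $\cI$ is closed. So $N$ is complete and separated.
\end{proof}

\subsection{Lifting the invariants}
\begin{proof}[Proof of Theorem \ref{thm:main}]
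Put $N_0=N/\hbar N=\cD_0/\sum_i\cD_0\bar f_i$. By Proposition \ref{prop:lift}, $N^U$ is closed in a topologically free module, and $N^U\cap\hbar N=\hbar N^U$. So $N^U$ is topologically free, and $N^U/\hbar N^U$ embeds in $N_0^\GG$.

Let $\cZ\subset\cD$ be the closed subalgebra of invariant elements that commute with all the $f_i$. By (b) and Corollary \ref{cor:moment}, it contains the quantum traces of closed paths in the $a_e,\partial_e$. In the multiplicative case it also contains $\delta^{-1}$. By Theorem \ref{thm:traces}, $\cZ$ maps onto $\cD_0^\GG$; for the Weyl algebra, pass to the associated graded. As $\GG$ is reductive, $\cD_0^\GG$ maps onto $N_0^\GG$. Hence $N^U/\hbar N^U=N_0^\GG$, and by completeness $\cZ$ maps onto $N^U$.

Finally, $\cZ\cap\cI$ is a two-sided ideal of $\cZ$, because $\cZ$ commutes with the $f_i$. So $A^\xi_\dd(Q)=\cZ/(\cZ\cap\cI)$ is an algebra. Its product, and its bracket $t^{-1}[-,-]$ when $\bar t=0$, are computed on representatives in $\cD$. They therefore reduce to those of $N_0^\GG$.
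\end{proof}

\end{document}
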